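\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar\partial}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{On the regularity of the Hessian-cscK equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we prove estimates of all orders for the Hessian-cscK equations of Guo, Smith and Tong away from a small singular set. We show that any sequence of solutions with bounded generalized entropy subconverges smoothly outside a closed set of measure zero. For solutions which are K\"ahler metrics, we prove a $W^{2,p}$-estimate for every finite $p$, and we show that the singular set has real codimension at least four.
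\end{abstract}

\section{Introduction}

The existence theory for constant scalar curvature K\"ahler (cscK) metrics rests on the theorem of Chen and Cheng \cite{CC} that the entropy of a solution controls all of its derivatives. Guo, Smith and Tong \cite{GST} replaced the Monge-Amp\`ere operator in the cscK system by the complex $k$-Hessian operator. They found the variational structure of the new system and proved the $C^0$-estimate. To our knowledge, no estimate for second or higher derivatives has been obtained when $1<k<n$. By recent work on the Hessian equation (see \cite{JLZ} and the references there), a H\"older bound for the density would suffice. However, the equation for the density is not known to be uniformly elliptic, and the Bochner formula used in \cite{CC} requires the linearized operator to be a K\"ahler Laplacian.

In this paper, we prove a compactness theorem for this system. A solution with bounded logarithmic density which is uniformly close to an admissible quadratic satisfies interior estimates (Theorem~\ref{thm:eps}). A sequence of solutions with bounded generalized entropy subconverges in $C^\infty$ outside a closed null set $\Sigma$ (Theorem~\ref{thm:compact}). If the solutions are K\"ahler metrics, then they are bounded in $W^{2,p}$ for all $p<\infty$ (Theorem~\ref{thm:Lp}), and $\Sigma$ has Hausdorff dimension at most $2n-4$ (Theorem~\ref{thm:codim}). These results fall short of the full analogue of \cite{CC}: we do not prove that $\Sigma$ is empty.

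Let us set up the system. Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, let $2\le k\le n$, and let $\alpha$ be a smooth real $(1,1)$-form. With $\omega_\varphi=\omega+\ddbar\varphi$, the Hessian-cscK equations are
\begin{equation}\label{eq:sys}
\left\{\begin{aligned}
&\omega_\varphi^k\wedge\omega^{n-k}=e^F\omega^n,\qquad \sup_X\varphi=0,\\
&\Delta_GF=-\overline\alpha+\tr_G\alpha .
\end{aligned}\right.
\end{equation}
The potential $\varphi$ is \emph{admissible}: the matrix $A$ of $\omega_\varphi$ in a unitary frame lies in the cone $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. Put
\[
f=\log\Big(\sigma_k\big/\tbinom nk\Big),\qquad G=Df(A),\qquad u=\tr A=n+\Delta\varphi,\qquad d\mu=e^F\omega^n .
\]
The first equation reads $f(A)=F$, and $\Delta_G=G^{i\bar j}\partial_i\partial_{\bar j}$. We write $G\cdot B=G^{i\bar j}B_{i\bar j}$ and $|\nabla v|_G^2=G^{i\bar j}v_iv_{\bar j}$. Since $\Delta_Gv\,d\mu=k\ddbar v\wedge\omega_\varphi^{k-1}\wedge\omega^{n-k}$, the operator $\Delta_G$ is symmetric with respect to $\mu$. The constant $\overline\alpha$ is the $\mu$-average of $\tr_G\alpha$, so $|\overline\alpha|\le k\sup|\alpha|$.

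We use three known results about these equations.
\begin{itemize}
\item[(a)] A bound for the generalized entropy $\int_Xe^{nF/k}|F|\,\omega^n$ of a solution of \eqref{eq:sys} gives a bound for $\|F\|_\infty$ \cite[Theorem 3]{GST}.
\item[(b)] The smooth admissible $\varphi$ with $\sup\varphi=0$ and $F\le K$ form a precompact subset of $C^0(X)$ \cite{DK1}.
\item[(c)] Every smooth $h>0$ with $\int h\,\omega^n=\int\omega^n$ satisfies $h\,\omega^n=\omega_\psi^k\wedge\omega^{n-k}$ for some smooth admissible $\psi$ \cite{DK2}.
\end{itemize}

We also need some properties of the cone.

\begin{lemma}\label{lem:cone}
Let $A\in\Gamma_k$, $u=\tr A$ and $G=Df(A)$, and let $c,C$ denote positive constants depending on $n$.
\begin{enumerate}
\item The cone $\Gamma_k$ is convex, $f$ is concave and increasing, and $G\cdot A=k$. The polarization of $\sigma_k$ is nonnegative on $\overline\Gamma_k\times\dots\times\overline\Gamma_k$. In particular $G\cdot B\ge0$ for $B\in\overline\Gamma_k$.
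\item We have $|A|\le u$, and any sum of at least $n-k+1$ eigenvalues of $A$ is positive.
\item We have $\det G\ge ce^{-nf/k}$ and $c(ue^{-f})^{1/(k-1)}\le\tr G\le Cu^{k-1}e^{-f}$.
\item For Hermitian $B$ put $\|B\|_A^2=-D^2f(A)[B,B]$. If $\|B\|_A<1$, then $A\pm B\in\Gamma_k$. Consequently $|B|\le u\|B\|_A$ for all $B$, and $G\ge u^{-1}I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1)--(3) are standard, see \cite{Ga,W,GST}. For (4) we follow \cite[Lemma 2.2]{JLZ}. By hyperbolicity, $\sigma_k(A+sB)=\sigma_k(A)\prod_l(1+s\rho_l)$ with $\rho_l$ real, and $\|B\|_A^2=\sum\rho_l^2$. If this is less than $1$, then $\sigma_k$ does not vanish between $A-B$ and $A+B$, so both lie in $\Gamma_k$. By (2), $2|B|\le|A+B|+|A-B|\le2u$. Finally, $\|B\|_A=G\cdot B$ when $B\ge0$ has rank one.
\end{proof}

By (3), a bound for $F$ bounds $\det G$ from below. The ABP maximum principle \cite[Theorem 9.1]{GT} therefore takes the following form, with no assumption of uniform ellipticity.

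\begin{lemma}\label{lem:abp}
Suppose that $G>0$ and $\det G\ge c_0>0$ on a ball $B_s\subset\mathbb C^n$. If $\Delta_Gw\ge-N$ in $B_s$ and $w\le0$ on $\partial B_s$, then
\[
\sup_{B_s}w\le C(n,c_0)\,Ns\,|\{w>0\}|^{1/2n}.
\]
\end{lemma}

\section{$\eps$-regularity}

In this section, we work on a ball in $\mathbb C^n$ with a K\"ahler metric $g$ and a smooth function $\phi$ such that $\ddbar\phi$ is admissible with respect to $g$. We define $A,F,G,u$ as above with $\ddbar\phi$ in place of $\omega_\varphi$, and we take traces of $G$ in the coordinates.

\begin{defn}
We call $\phi$ a \emph{$\kappa$-solution} if $|g-I|\le\kappa$ and $|\Delta_GF|\le\kappa(1+\tr G)$. A \emph{model} is a real function $P$ whose complex Hessian $H_P$ is a constant matrix in $\Gamma_k$.
\end{defn}

Thus a model is a Hermitian quadratic form plus a pluriharmonic function.

\begin{theorem}\label{thm:eps}
Let $K>0$ and let $\mathcal K\subset\Gamma_k$ be compact. There is $\delta>0$ with the following property. Let $\phi$ be a $\delta$-solution on $B_1$ with $|F|\le K$ and $|Dg|\le\delta$. If $|\phi-P|\le\delta$ on $B_1$ for a model $P$ with $H_P\in\mathcal K$, then $\|\phi-P\|_{C^{2,1/2}(B_{1/8})}\le1$.
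\end{theorem}

This is a version for the coupled system of Savin's theorem \cite{S}. For the complex Monge-Amp\`ere equation and its linearization, small perturbation results are due to Cheng and Xu \cite{CX,X}. Our proof uses the fact that $\phi+\lambda F$ is nearly a supersolution of the Hessian equation for both signs of $\lambda$.

\subsection{Proof}
If a Hermitian matrix $H$ is admissible with respect to $g$, then Lemma~\ref{lem:cone}(1) gives
\begin{equation}\label{eq:concave}
G\cdot H\ge0,\qquad G\cdot H-\Delta_G\phi\ge f(g^{-1/2}Hg^{-1/2})-F .
\end{equation}

\begin{lemma}\label{lem:energy}
Let $\phi_j$ be $\kappa_j$-solutions on a ball, with $\kappa_j\to0$ and with $\phi_j,F_j$ uniformly bounded. Then $\sigma_m(A_j)$ is bounded in $L^1_{\rm loc}$ for $m\le k$. If $h_j$ are uniformly bounded and $|\Delta_{G_j}h_j|\le1+\tr G_j$, then $|\nabla h_j|^2/u_j$ is bounded in $L^1_{\rm loc}$, and $(h_j)$ is precompact in $L^1_{\rm loc}$.
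\end{lemma}

\begin{proof}
We drop $j$ and write $\omega$ for the K\"ahler form of $g$. For $1\le m\le k$ the form $(\ddbar\phi)^{m-1}\wedge\omega^{n-m}$ is positive. Hence, for a cutoff function $\eta\ge0$,
\[
\int\eta\,(\ddbar\phi)^m\wedge\omega^{n-m}
=\int\phi\,\ddbar\eta\wedge(\ddbar\phi)^{m-1}\wedge\omega^{n-m}
\le C\int_{\operatorname{supp}\eta}\sigma_{m-1}(A).
\]
The first claim follows by induction. In particular $u$ and $\tr G$ are bounded in $L^1_{\rm loc}$. Integrating $\eta^2h\,\Delta_Gh$ against $\mu$ gives
\[
\int\eta^2|\nabla h|_G^2\le C\int_{\operatorname{supp}\eta}(1+\tr G)\le C .
\]
Since $|\nabla h|^2\le Cu|\nabla h|_G^2$, this bounds $|\nabla h|^2/u$, and then $|\nabla h|$, in $L^1_{\rm loc}$.
\end{proof}

The main step is an improvement of flatness for the pair $(\phi,F)$.

\begin{lemma}\label{lem:improve}
For compact $\mathcal K\subset\Gamma_k$ there are $\rho\in(0,\frac12)$ and $\eps_0,C_0>0$ such that the following holds for $\eps\le\eps_0$. Let $\phi$ be an $\eps^2$-solution and $P$ a model with $H_P\in\mathcal K$, and assume
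\[
|\phi-P|\le\eps,\qquad|F-f(H_P)|\le\eps\qquad\text{on }B_1 .
\]
Then there is a quadratic polynomial $Q$ with coefficients bounded by $C_0$ such that $P'=P+\eps Q$ satisfies
\[
|\phi-P'|\le\rho^{5/2}\eps,\qquad|F-f(H_{P'})|\le\rho^{1/2}\eps\qquad\text{on }B_\rho .
\]
\end{lemma}

\begin{proof}
The constants $\rho,C_0$ are fixed at the end of the proof and depend only on $\mathcal K$. Suppose that there are counterexamples $\phi_j,P_j$ with $\eps_j\to0$. Subtracting pluriharmonic functions, we may assume that the $P_j$ are Hermitian forms. We pass to subsequences freely, so that $H_j=H_{P_j}\to H$. Let $L_j$ and $L$ be the operators with the constant coefficients $Df(H_j)$ and $Df(H)$, and put
\[
v_j=\frac{\phi_j-P_j}{\eps_j},\qquad h_j=\frac{F_j-f(H_j)}{\eps_j}.
\]
Then $|v_j|,|h_j|\le1$ and $|\Delta_{G_j}h_j|\le\eps_j(1+\tr G_j)$. By Lemma~\ref{lem:energy}, $h_j\to h$ in $L^1_{\rm loc}$.

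\emph{Step 1.} For some $c>0$ we have $H_j-cI\in\Gamma_k$. By Lemma~\ref{lem:cone}(1) this implies $u_j\le C\,Df(H_j)\cdot A_j$. The matrix $A_j=g_j^{-1/2}\big((\phi_j)_{a\bar b}\big)g_j^{-1/2}$ differs from the complex Hessian of $\phi_j$ by at most $C\eps_j^2u_j$. Using the concavity of $f$ at $H_j$, we get
\[
k+\eps_jL_jv_j\ge(1-C\eps_j^2)\,Df(H_j)\cdot A_j\ge(1-C\eps_j^2)(k+\eps_jh_j).
\]
Thus
\begin{equation}\label{eq:sub}
L_jv_j\ge h_j-C\eps_j .
\end{equation}
By the compactness of bounded subharmonic functions, $v_j\to v$ in $L^1_{\rm loc}$, and $Lv\ge h$ as distributions.

\emph{Step 2.} Fix $\lambda\in\mathbb R$, and put $w_j=v_j+\lambda h_j$ and $w=v+\lambda h$. For a fixed smooth $\zeta$, we apply \eqref{eq:concave} to the matrix $H_j+\eps_j(\zeta_{a\bar b})-\eps_j^{3/2}I$ and divide by $\eps_j$. This gives
\[
\Delta_{G_j}(\zeta-v_j)\ge L\zeta-h_j+\eps_j^{1/2}\tr G_j-o(1).
\]
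The trace term absorbs $\lambda\Delta_{G_j}h_j$, so
\begin{equation}\label{eq:super}
\Delta_{G_j}(\zeta-w_j)\ge L\zeta-h_j-o(1).
\end{equation}

Let $w_*(y)=\liminf_{j\to\infty,\,z\to y}w_j(z)$. We claim that
\begin{equation}\label{eq:density}
w_*(y)\ge\ell\quad\text{whenever }\{w<\ell\}\text{ has density zero at }y .
\end{equation}
For $\eta>0$ and small $s$, take $\zeta=\ell-\eta-(|\ell|+1+|\lambda|)|z-y|^2/s^2$. Then $\zeta\le w_j$ on $\partial B_s(y)$, and $\Delta_{G_j}(\zeta-w_j)\ge-Cs^{-2}$ for large $j$. By Lemma~\ref{lem:abp},
\[
\sup_{B_s(y)}(\zeta-w_j)\le Cs^{-1}\,|\{w_j<\ell-\eta\}\cap B_s(y)|^{1/2n}.
\]
Letting $j\to\infty$, then $s\to0$ and $\eta\to0$, we obtain \eqref{eq:density}.

\emph{Step 3.} By \eqref{eq:density}, $w_*\ge w$ at the Lebesgue points of $w$. The reverse inequality holds almost everywhere, so $w_*=w$ a.e. By \eqref{eq:super}, $Lw_*\le1$ in the viscosity sense, and hence as distributions. Thus $Lv+\lambda Lh\le1$ for every $\lambda\in\mathbb R$. It follows that $Lh=0$, and $h$ is smooth.

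Now $w\ge\lambda h-1$, so \eqref{eq:density} gives $w_*\ge\lambda h-1$ everywhere, while $w_j\le\lambda h_j+1$. Dividing by $|\lambda|$ and letting $\lambda\to\pm\infty$, we see that $h_j\to h$ locally uniformly. Then \eqref{eq:super} with $\lambda=0$ gives $Lv\le h$. So $Lv=h$ and $v$ is smooth. Moreover $v_j\to v$ locally uniformly: the lower bound is \eqref{eq:density}, and the upper bound follows from \eqref{eq:sub} and the sub-mean value inequality.

Let $Q$ be the second order Taylor polynomial of $v$ at $0$. Since $|v|,|h|\le1$, $Lh=0$ and $Lv=h$, there is $C_0=C_0(\mathcal K)\ge1$ which bounds the coefficients of $Q$ and satisfies
\[
|v-Q|\le C_0\rho^3,\qquad|h-LQ|\le C_0\rho\qquad\text{on }B_\rho,\ \rho\le\tfrac12 .
\]
Take $\rho=(2C_0)^{-2}$. As $f(H_j+\eps_j(Q_{a\bar b}))=f(H_j)+\eps_jLQ+o(\eps_j)$, the conclusion holds for large $j$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
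It suffices to consider $\phi_j,P_j$ satisfying the hypotheses with $\delta_j\to0$, and to prove the conclusion along a subsequence. As before, we may assume that $\phi_j$ and $P_j$ converge uniformly to a Hermitian form $P$ with matrix $H\in\mathcal K$.

We first show that $F_j\to f(H)$ uniformly on $B_{1/2}$. For a test function $\eta$,
\begin{multline*}
\int\eta\big((\ddbar\phi_j)^k-(\ddbar P)^k\big)\wedge\omega_j^{n-k}\\
=\sum_{m=0}^{k-1}\int(\phi_j-P)\,\ddbar\eta\wedge(\ddbar\phi_j)^m\wedge(\ddbar P)^{k-1-m}\wedge\omega_j^{n-k}.
\end{multline*}
The forms multiplying $\ddbar\eta$ are positive, with traces at most $C\sigma_m(A_j)$. By Lemma~\ref{lem:energy}, $e^{F_j}\to e^{f(H)}$ weakly, and $(F_j)$ is precompact in $L^1_{\rm loc}$. Hence $F_j\to f(H)$ in $L^1_{\rm loc}$.

Choose $\theta>0$ with $H-2\theta I\in\Gamma_k$. For $y\in B_{1/2}$ and large $j$, the function $b=P-\phi_j-\theta|z-y|^2$ satisfies $\Delta_{G_j}b\ge\theta\tr G_j-k$ by \eqref{eq:concave}. Fix $N$ with $N\theta/16\ge K+|f(H)|+1$, let $\tau>0$, and put
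\[
w=\pm(F_j-f(H))-\tau+Nb .
\]
For large $j$ we have $w\le0$ on $\partial B_{1/4}(y)$ and $\Delta_{G_j}w\ge-Nk-1$. Also $\{w>0\}\subset\{|F_j-f(H)|>\tau/2\}$. Lemma~\ref{lem:abp} gives $|F_j(y)-f(H)|\le\tau+o(1)$ uniformly in $y$, as claimed.

Now apply Lemma~\ref{lem:improve} with a compact neighborhood $\mathcal K'\subset\Gamma_k$ of $H$, and fix a small $\eps$. Let $j$ be large and $y\in B_{1/4}$. We translate $y$ to the origin, dilate by a factor $8$, and make a linear change of coordinates close to the identity so that $g(0)=I$. The hypotheses of Lemma~\ref{lem:improve} then hold, and $r^{-2}\phi_j(rz)$ is an $r\eps^2$-solution for the metric $g(rz)$ for all $r\le1$.

We can therefore apply the lemma at the scales $r=\rho^m$ with $\rho^{m/2}\eps$ in place of $\eps$. The complex Hessians of the models move by at most $C\eps$ in total, so they stay in $\mathcal K'$. We find that $\phi_j-P_j$ is approximated at every $y\in B_{1/4}$ by a quadratic polynomial of norm at most $C\eps$, with error $C\eps|z-y|^{5/2}$. Hence $\|\phi_j-P_j\|_{C^{2,1/2}(B_{1/8})}\le C\eps\le1$.
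\end{proof}

\section{Compactness}

In this section, we prove the compactness theorem for general admissible solutions.

\begin{theorem}\label{thm:compact}
Let $(\varphi_j,F_j)$ be smooth solutions of \eqref{eq:sys} with forms $\alpha_j\to\alpha$ in $C^\infty$, and suppose that $\|F_j\|_\infty\le K$. After passing to a subsequence, $\varphi_j\to\varphi$ uniformly and $F_j\to F$ in $L^1$. There is a closed set $\Sigma\subset X$ of measure zero such that the convergence holds in $C^\infty_{\rm loc}(X\setminus\Sigma)$. In particular $(\varphi,F)$ is a smooth admissible solution on $X\setminus\Sigma$, with $\overline\alpha=\lim\overline\alpha_j$.
\end{theorem}

By (a), the theorem applies to any sequence of solutions of \eqref{eq:sys} with bounded generalized entropy. Combining a small perturbation theorem with twice differentiability almost everywhere is a familiar idea, see for instance \cite{SY}. Admissible functions are in general only twice differentiable in an integral sense, and we use the equation to obtain a uniform expansion.

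\subsection{Proof}
By (b) and Lemma~\ref{lem:energy}, whose proof applies equally to a fixed metric, we may assume that $\varphi_j\to\varphi$ uniformly, that $\overline\alpha_j$ converges, and that $F_j\to F$ in $L^1$ and almost everywhere.

Given $x\in X$, choose holomorphic coordinates centered at $x$ with $g(0)=I$. Let $\phi,\phi_j$ be the sums of $\varphi,\varphi_j$ with a local potential of $\omega$, and write $\phi^r(z)=r^{-2}\phi(rz)$. Then $\phi_j^r$ is a $Cr$-solution on $B_1$ for the metric $g(rz)$, whose first derivatives are $O(r)$.

\begin{defn}
The point $x$ is \emph{flat} if there are $H\in\Gamma_k$, radii $r_i\to0$ and models $P_i$ with $H_{P_i}=H$ such that $\sup_{B_1}|\phi^{r_i}-P_i|\to0$. We let $\Sigma$ be the set of points which are not flat.
\end{defn}

If $x$ is flat, Theorem~\ref{thm:eps} applies to $\phi_j^{r_i}$ for one large $i$ and all large $j$. So $\varphi_j$ is bounded in $C^{2,1/2}$ near $x$, and $A_j$ stays in a compact subset of $\Gamma_k$ there. The Schauder estimates, applied to the two equations in turn, bound all derivatives. Hence the convergence is smooth near $x$, and all nearby points are flat. Thus $\Sigma$ is closed, and it remains to show that almost every point is flat.

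\begin{lemma}\label{lem:support}
For almost every $x$ there is a quadratic polynomial $P_-$ with $H_{P_-}\in\Gamma_k$ such that $P_-\le\phi$ near $0$ and $P_-(0)=\phi(0)$.
\end{lemma}

\begin{proof}
We use contact sets as in B\l ocki \cite{B}. The set of such points is a countable union of closed sets. If its complement has positive measure, it contains a measurable set $Z$ with $m=\int_Ze^F\omega^n/\int_X\omega^n\in(0,1)$. Fix $\theta\in(0,\frac13)$ with $(1-3\theta)^k>1-m$.

Let $h>0$ be smooth with $\int h\,\omega^n=\int\omega^n$, and let $\psi$ be given by (c). Let $x_0$ be a minimum point of $\varphi-(1-3\theta)\psi$. Take a coordinate ball $B_{r_0}$ centered at $x_0$ on which $\frac12\omega\le\ddbar|z|^2\le2\omega$, with $r_0$ depending only on $(X,\omega)$. Put
\[
w_j=\varphi_j-(1-3\theta)\psi+\theta|z|^2 .
\]
Then $w_j\ge w_j(0)+\theta|z|^2-o(1)$. Let $C_j$ be the set of minimum points in $\overline B_{r_0}$ of the functions $w_j-p\cdot z$, where $p\in\mathbb R^{2n}$ and $|p|\le\theta r_0/2$. For large $j$ we have $C_j\subset B_{3r_0/4}$. So $D^2w_j\ge0$ on $C_j$, and $\int_{C_j}\det D^2w_j\ge c(\theta r_0)^{2n}$.

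On $C_j$ we have $\omega_{\varphi_j}\ge(1-3\theta)\omega_\psi+\ddbar w_j$, and therefore
\begin{equation}\label{eq:contact}
e^{F_j}\ge(1-3\theta)^kh,\qquad(\ddbar w_j)^k\wedge\omega^{n-k}\le e^K\omega^n .
\end{equation}
The second inequality and Maclaurin's inequality give $\det D^2w_j\le4^n\big(\det(w_j)_{a\bar b}\big)^2\le C$ on $C_j$. Hence $|C_j|\ge c_1>0$, where $c_1$ does not depend on $h$.

The set $C_\infty=\limsup C_j$ has measure at least $c_1$. At each of its points, $\varphi$ is touched from below by a smooth admissible function of the form $(1-3\theta)\psi-\theta|z|^2+\text{affine}$. Such a point admits a polynomial $P_-$, so $C_\infty\cap Z=\emptyset$. By \eqref{eq:contact},
\[
\big|\{e^F\ge(1-3\theta)^kh\}\setminus Z\big|\ge c_1 .
\]
By the choice of $\theta$, this fails if $h$ is close enough in $L^1$ to $(1-m)^{-1}e^F\mathbf 1_{X\setminus Z}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
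Since $\int|A_j|\le\int u_j\le C$, the Euclidean Laplacian of $\phi$ in any chart is a measure. A function with this property has a second order Taylor expansion in the $L^1$ sense at almost every point \cite{CZ,ABC}. That is, $\int_{B_r}|\phi-P|=o(r^{2n+2})$ for a quadratic polynomial $P$. Fix a point where this holds and where Lemma~\ref{lem:support} applies. We show that it is flat.

We have $P(0)=\phi(0)=P_-(0)$ and $\phi\ge P_-$. So $P-P_-$ is a nonnegative quadratic form, and $H_P\in\Gamma_k$. Subtracting an affine function from $\phi$ and $\phi_j$, we may assume that $P$ and $P_-$ are homogeneous. On any fixed ball, $\phi^r\to P$ in $L^1$ as $r\to0$, and $\phi^r\ge P_-$ for small $r$.

The Laplacian of $\phi_j^r-P$ for the metric $g(rz)$ is bounded from below. The local maximum principle \cite[Theorem 9.20]{GT} gives, after letting $j\to\infty$,
\[
\sup_{B_1}(\phi^r-P)\le Cs^{-2n}\|\phi^r-P\|_{L^1(B_2)}+Cs^2\qquad(0<s<1).
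\]
Thus $\limsup_{r\to0}\sup_{B_1}(\phi^r-P)\le0$.

For the lower bound, let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
\[
\Psi=P_-+\chi\Big(\frac{\log|z|}{\log R}\Big)(P-P_-).
\]
Then $\Psi\le P$, with $\Psi=P$ on $B_1$ and $\Psi=P_-$ on $\partial B_R$. Also $(\Psi_{a\bar b})\ge H_{P_-}-C(\log R)^{-1}I$. Fix $R$ so large that the last matrix is in $\Gamma_k$.

For small $r$, \eqref{eq:concave} gives $\Delta_{G_j}(\Psi-\phi_j^r)\ge-k$ on $B_R$. Given $\tau>0$, we have $\Psi-\phi_j^r-\tau\le0$ on $\partial B_R$ for large $j$. We apply Lemma~\ref{lem:abp} and let $j\to\infty$:
\[
\sup_{B_1}(P-\phi^r)\le\tau+CR\,\big|\{\phi^r\le P-\tau\}\cap B_R\big|^{1/2n}.
\]
The last term tends to zero with $r$. Hence $\phi^r\to P$ uniformly on $B_1$.
\end{proof}

\section{K\"ahler solutions}

In this section, we assume in addition that $\omega_\varphi\ge0$. This covers all solutions of \eqref{eq:sys} which are K\"ahler metrics.

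\begin{theorem}\label{thm:Lp}
Let $(\varphi,F)$ be a smooth solution of \eqref{eq:sys} with $\omega_\varphi\ge0$ and $\|F\|_\infty\le K$. Then
\[
\|n+\Delta\varphi\|_{L^p(X)}\le e^{Cp}\qquad\text{for all }p\ge1,
\]
where $C$ depends only on $(X,\omega)$, $K$ and $\sup|\alpha|$.
\end{theorem}

\begin{theorem}\label{thm:codim}
In Theorem~\ref{thm:compact}, assume that $\omega_{\varphi_j}\ge0$ for all $j$. Then $\varphi_j\to\varphi$ in $W^{2,p}(X)$ for every $p<\infty$, and $\Sigma$ has Hausdorff dimension at most $2n-4$.
\end{theorem}

In particular, singularities cannot form along a divisor. Both theorems rest on an exact Aubin--Yau inequality for the Hessian operator. Inequalities of this kind for the largest eigenvalue, with a loss in the gradient term, appear in \cite{HMW,HZZ}. We need one for the trace, so that the second derivatives of $F$ can be integrated by parts. The weight in the integral estimate is adapted from \cite{CC}.

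\subsection{The Aubin--Yau inequality}
Choose normal coordinates in which $A$ is diagonal, with eigenvalues $\lambda_1\ge\dots\ge\lambda_n\ge0$. Write $G_i=G^{i\bar i}$. Differentiating $f(A)=F$ twice gives
\begin{equation}\label{eq:u}
\Delta_Gu\ge\Delta F+S-C_0u\tr G,\qquad S=-\sum_iD^2f(A)[\nabla_iA,\nabla_{\bar i}A],
\end{equation}
where $C_0$ depends on the curvature of $\omega$.

\begin{lemma}\label{lem:AY}
If $A\ge0$, then $|\nabla u|_G^2\le(u+C_n\lambda_k)\,S$.
\end{lemma}

\begin{proof}
Indices after a semicolon denote omitted eigenvalues. Let $f_{pq}$ be the second derivatives of $f$ in the eigenvalues, and put $c_{pq}=\sigma_{k-2;pq}/\sigma_k>0$. Then
\[
S=-\sum_{i,p,q}f_{pq}A_{p\bar pi}\overline{A_{q\bar qi}}+\sum_i\sum_{p\ne q}c_{pq}|A_{p\bar qi}|^2 .
\]
In the second sum we keep the terms with $i=q$ and use $A_{p\bar qq}=A_{q\bar qp}$. We get $S\ge\sum_iS_i$, where, for fixed $i$ and $t_p=A_{p\bar pi}$,
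\[
S_i=D+\sum_{p\ne i}c_{ip}|t_p|^2,\qquad D=-\sum_{p,q}f_{pq}t_p\overline{t_q}.
\]
It suffices to prove that $G_i|\sum_pt_p|^2\le(u+C_n\lambda_k)S_i$.

Let $J=\{i\}\cup\{k,\dots,n\}$ and $\lambda_J=\sum_{p\in J}\lambda_p$. If $t$ is real and $s^2D<1$, then $\lambda\pm st\in\Gamma_k$ by Lemma~\ref{lem:cone}(4). By Lemma~\ref{lem:cone}(2), $\lambda_J\pm s\sum_Jt_p>0$. Applying this to the real and imaginary parts of $t$, we obtain
\[
\Big|\sum_{p\in J}t_p\Big|^2\le\lambda_J^2D .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
G_i\Big|\sum_pt_p\Big|^2\le\Big(G_i\lambda_J^2+\sum_{p\notin J}\frac{G_i}{c_{ip}}\Big)S_i .
\end{equation}

Since the eigenvalues are nonnegative, $G_i=\sigma_{k-1;i}/\sigma_k$ satisfies $G_i\lambda_i\le1$ and $G_i\lambda_k\le C$. As $\lambda_J\le\lambda_i+n\lambda_k$, it follows that $G_i\lambda_J^2\le\lambda_i+C\lambda_k$.

If $p\notin J$, then $p<k$. Once $\lambda_i$ and $\lambda_p$ are omitted, at most $k-2$ of the remaining eigenvalues exceed $\lambda_k$. Hence
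\[
\frac{G_i}{c_{ip}}=\lambda_p+\frac{\sigma_{k-1;ip}}{\sigma_{k-2;ip}}\le\lambda_p+C\lambda_k .
\]
So the bracket in \eqref{eq:CS} is at most $u+C_n\lambda_k$.
\end{proof}

We have $\lambda_k^k\le\sigma_k\le\binom nke^K$. So we can fix $C_1\ge1$ with $C_1\ge C_n\lambda_k$ everywhere. By \eqref{eq:u} and Lemma~\ref{lem:AY}, the function $U=u+C_1$ satisfies
\begin{equation}\label{eq:AY}
\Delta_G\log U\ge\frac{\Delta F}{U}-C_0\tr G .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
By (b), $\varphi$ is bounded. Let $b=1+\sup|\alpha|$ and $\Theta=F+b\varphi-K-1$. Then
\[
-C\le\Theta\le-1,\qquad\Delta_G\Theta\le C-\tr G,\qquad\Delta F\ge\Delta\Theta-bU .
\]
Put $W=U^pe^{a\Theta^2+F^2}$ with $a=C_2p^2$. For $C_2$ large, \eqref{eq:AY} gives
\begin{equation}\label{eq:W}
\Delta_G\log W\ge p\,\frac{\Delta\Theta}{U}+2a|\nabla\Theta|_G^2+2|\nabla F|_G^2+a\tr G-Ca .
\end{equation}

We integrate the first term by parts with respect to $\omega$, using $p\nabla\log U=\nabla\log W-2a\Theta\nabla\Theta-2F\nabla F$:
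\[
p\int W\frac{\Delta\Theta}{U}\,d\mu
=-\int\frac WU\operatorname{Re}\big\langle\nabla\Theta,\,(p-1)\nabla\log W+2a\Theta\nabla\Theta+(p+2F)\nabla F\big\rangle\,d\mu .
\]
The term containing $a$ is nonnegative, because $\Theta<0$. Since $G\ge U^{-1}I$, the remaining terms are at least
\[
-\int W\big(|\nabla\log W|_G^2+|\nabla F|_G^2+Cp^2|\nabla\Theta|_G^2\big)\,d\mu ,
\]
with $C$ independent of $C_2$. We insert this and \eqref{eq:W} into the identity
\[
0=\int\Delta_GW\,d\mu=\int W\big(|\nabla\log W|_G^2+\Delta_G\log W\big)\,d\mu .
\]
For $C_2$ large we obtain $\int W\tr G\,d\mu\le C_3\int W\,d\mu$, with $C_3$ independent of $p$.

By Lemma~\ref{lem:cone}(3), there is $C_4$ such that $\tr G\ge2C_3$ wherever $U\ge C_4$. Hence
\[
\int U^p\,d\mu\le\int W\,d\mu\le2\int_{\{U\le C_4\}}W\,d\mu\le e^{Cp^2}.\qedhere
\]
\end{proof}

\subsection{A potential estimate}
We next bound $\log U$ pointwise by a Riesz potential of an $L^2$ function. The $L^2$ bound comes from an analogue of Calabi's identity relating the $L^2$ norms of the Ricci and scalar curvatures.

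\begin{lemma}\label{lem:potential}
Under the hypotheses of Theorem~\ref{thm:Lp}, there is a function $h\ge0$ with $\|h\|_{L^2}\le C$ such that, for every $\eps\in(0,1)$ and $y\in X$,
\[
\log U(y)\le C_\eps\int_Xd(y,z)^{2-2n-\eps}\,h(z)\,\omega^n(z).
\]
Here $d$ is the distance of $\omega$.
\end{lemma}

\begin{proof}
Let $B=\ddbar F$. Then
\[
\|B\|_A^2\,d\mu=(\Delta_GF)^2\,d\mu-k(k-1)\,B^2\wedge\omega_\varphi^{k-2}\wedge\omega^{n-k},
\]
and the last term is exact. By Theorem~\ref{thm:Lp} and Lemma~\ref{lem:cone}(3), $\tr G$ is bounded in every $L^p$. So Lemma~\ref{lem:cone}(4) gives
\[
\int\frac{|B|^2}{u^2}\,d\mu\le\int(\Delta_GF)^2\,d\mu\le C .
\]
Thus $h=\log U+|\Delta F|/U+C_0\tr G$ is bounded in $L^2$. By \eqref{eq:AY}, $(1-\Delta_G)\log U\le h$.

Let $\mathcal G=\mathcal G(y,\cdot)>0$ be the kernel of $(1-\Delta_G)^{-1}$ with respect to $\mu$, so that $\int\mathcal G\,d\mu=1$. It remains to show that $\mathcal G(z)\le C_\eps d(y,z)^{2-2n-\eps}$. We use Moser iteration with unbounded coefficients, as in \cite{T}.

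Since $|\nabla w|^2\le u|\nabla w|_G^2$, Theorem~\ref{thm:Lp}, H\"older's inequality and the Sobolev inequality of $\omega$ give
\begin{equation}\label{eq:Sob}
\|w\|_{L^{2\chi}}^2\le C_\chi\int\big(|\nabla w|_G^2+w^2\big)\,d\mu,\qquad1<\chi<\frac n{n-1}.
\end{equation}
For $0<\theta<1$, we test the equation for $\mathcal G$ with $(1+\mathcal G)^{-\theta}$, which vanishes at the pole. This gives $\theta\int(1+\mathcal G)^{-1-\theta}|\nabla\mathcal G|_G^2\,d\mu\le1$. By \eqref{eq:Sob} with $w=(1+\mathcal G)^{(1-\theta)/2}$, we get $\|\mathcal G\|_{L^q}\le C_q$ for all $q<n/(n-1)$.

Away from $y$ we have $\Delta_G\mathcal G\ge0$. Fix $1<\nu<\min(q,\chi)$. Let $\eta$ be a cutoff function supported away from $y$, and let $\beta\ge q/\nu$. The Caccioppoli inequality, \eqref{eq:Sob} and the $L^p$ bounds for $\tr G$ give
\[
\|\eta^2\mathcal G^\beta\|_{L^\chi}\le C(1+\|\nabla\eta\|_\infty^2)\,\|\mathcal G^\beta\|_{L^\nu(\operatorname{supp}\eta)} .
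\]
We iterate this with $\nu\beta=q(\chi/\nu)^m$ on shrinking balls about $z$, of radii comparable to $d(y,z)$. The result is
\[
\mathcal G(z)\le C\,d(y,z)^{-\frac{2\nu\chi}{q(\chi-\nu)}}\,\|\mathcal G\|_{L^q}.
\]
The exponent tends to $2-2n$ as $\nu\to1$ and $q,\chi\to n/(n-1)$.
\end{proof}

\subsection{The singular set}
We return to the sequence in Theorem~\ref{thm:codim}. By Theorem~\ref{thm:compact}, $A_j\to A$ almost everywhere. By Theorem~\ref{thm:Lp}, the convergence holds in every $L^p$, so $\varphi_j\to\varphi$ in every $W^{2,p}$. From now on $u$ and $U$ refer to the limit.

\begin{lemma}\label{lem:blowup}
Let $x\in X$. Suppose that there is $M>0$ such that
\begin{equation}\label{eq:tail}
\lim_{r\to0}r^{-2n}\int_{B_r(x)}(u-M)_+^q=0\qquad\text{for all }1\le q<\infty .
\end{equation}
Then $x$ is flat.
\end{lemma}

\begin{proof}
We use the local $\partial\bar\partial$-lemma with estimates. For $q>2n$, a closed real $(1,1)$-form in $L^q(B_2)$ has a potential on $B_1$ whose $W^{2,q}$ norm is bounded by a multiple of the $L^q$ norm of the form.

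Take $r_i\to0$. Choose $j_i$ so large that $\phi_{j_i}^{r_i}-\phi^{r_i}\to0$ in $W^{2,q}_{\rm loc}(\mathbb C^n)$ for every $q$. Let $A^i,F^i,G^i,u^i$ be the quantities attached to $\phi_{j_i}^{r_i}$. By \eqref{eq:tail}, $\max(u^i,M)\to M$ in $L^q_{\rm loc}(\mathbb C^n)$.

After passing to a subsequence, $A^i$ converges weakly in $L^q_{\rm loc}$ to a closed form $A^\infty$ with $0\le A^\infty\le MI$. On each ball, after subtracting pluriharmonic functions, the potentials converge uniformly and weakly in $W^{2,q}$. By Lemma~\ref{lem:energy}, $F^i\to F^\infty$ in $L^1_{\rm loc}$, and $\nabla F^i/\max(u^i,M)^{1/2}$ is bounded in $L^2_{\rm loc}$. Hence $F^\infty\in W^{1,2}_{\rm loc}$.

The minors of the Hessian are continuous under weak $W^{2,q}$ convergence for large $q$. So $f(A^\infty)=F^\infty$, and $A^\infty$ takes values in a compact set $\mathcal K\subset\Gamma_k$. For the same reason, $e^{F^i}G^i$ converges weakly in $L^q_{\rm loc}$ to $T=e^{F^\infty}Df(A^\infty)$. This matrix is uniformly elliptic and divergence free.

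Since $|\Delta_{G^i}F^i|\le Cr_i^2(1+\tr G^i)$, we obtain $\int F^\infty T^{a\bar b}\eta_{a\bar b}=0$ for every test function $\eta$. Thus $F^\infty$ is a bounded weak solution on $\mathbb C^n$ of a uniformly elliptic equation in divergence form. By the De Giorgi--Nash theorem it is constant.

On $B_{2R}$, the form $A^\infty$ has a potential $\phi_R\in W^{2,q}$ with $|\phi_R|\le CMR^2$. As in \cite{YW}, we extend $f$ from $\mathcal K$ to the concave, uniformly elliptic operator
\[
\hat f(B)=\min_{H\in\mathcal K}\big(f(H)+Df(H)\cdot(B-H)\big).
\]
Then $\phi_R$ is a strong solution, and hence a viscosity solution, of $\hat f=F^\infty$. The Evans--Krylov theorem \cite{CaC} gives $[A^\infty]_{C^\gamma(B_R)}\le CR^{-\gamma}$ for some $\gamma>0$. Letting $R\to\infty$, we see that $A^\infty$ is constant. The uniform convergence of the potentials on $B_1$ now says that $x$ is flat.
\end{proof}

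\begin{proof}[Proof of Theorem~\ref{thm:codim}]
Let $h$ be a weak $L^2$ limit of a subsequence of the functions $h_j$ from Lemma~\ref{lem:potential}. The inequality of that lemma then holds almost everywhere for $U$ and $h$.

Fix $\eps\in(0,1)$. Since $h^2\in L^1$, the set
\[
E_\eps=\Big\{x:\ \limsup_{r\to0}\,r^{4-2n-4\eps}\int_{B_r(x)}h^2>0\Big\}
\]
has zero $(2n-4+4\eps)$-dimensional Hausdorff measure \cite[Section 2.4.3]{EG}. It suffices to prove that $\Sigma\subset E_\eps$.

Let $x\notin E_\eps$. Below, constants may depend on $x$ and $\eps$. By the Cauchy--Schwarz inequality, $\int_{B_r(x)}h\le Cr^{2n-2+2\eps}$ for all $r>0$. For $y\in B_r(x)$, summing over dyadic annuli gives
\[
\int_{X\setminus B_{2r}(x)}d(y,z)^{2-2n-\eps}h(z)\le C\sum_{\substack{m\ge1\\2^mr\le\operatorname{diam}X}}(2^mr)^\eps\le C .
\]
The rest of the potential is small on average:
\[
r^{-2n}\int_{B_r(x)}\int_{B_{2r}(x)}d(y,z)^{2-2n-\eps}h(z)\le Cr^{2-2n-\eps}\int_{B_{2r}(x)}h\le Cr^\eps .
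\]

By Lemma~\ref{lem:potential} and Chebyshev's inequality, there is $M$, independent of $r$, such that
\[
|\{u>M\}\cap B_r(x)|\le Cr^{2n+\eps}.
\]
For $p>q$, H\"older's inequality and Theorem~\ref{thm:Lp} then give
\[
r^{-2n}\int_{B_r(x)}(u-M)_+^q\le C\|u\|_{L^p(X)}^q\,r^{\eps-(2n+\eps)q/p}.
\]
The exponent is positive for large $p$, so \eqref{eq:tail} holds. By Lemma~\ref{lem:blowup}, $x\notin\Sigma$. Since $\eps$ is arbitrary, the Hausdorff dimension of $\Sigma$ is at most $2n-4$.
\end{proof}

\end{document}
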